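\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{{\mbox{\,$\blacksquare$}\par}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\allowdisplaybreaks

\begin{document}

\title{Cache-Aided Private Information Retrieval with Unknown and Uncoded Prefetching:\\ Short Proofs of the Inner and Outer Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit private information retrieval (PIR) of one of $K$ messages from $N$ replicated, non-colluding databases by a user who has secretly cached an uncoded fraction $r$ of every message. Wei, Banawan and Ulukus bounded the optimal download cost from both sides by piece-wise linear curves, which agree for small and for large $r$ and never differ by more than $\frac16$. We give short, self-contained proofs of these results for all parameters. For the outer bound, one formula replaces their multi-round construction: the downloaded sums are indexed by the vectors in $\mathbb{Z}_N^K$ of weight greater than $s$, and the databases see cyclic shifts of one interference pattern. For the inner bound, one entropy inequality replaces their interference and induction lemmas. For the gap, the sign of one covariance replaces their binomial identities and asymptotic estimates.
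\end{abstract}

\section{Introduction}

In private information retrieval (PIR), which goes back to Chor et al.~\cite{Chor}, a user downloads one of $K$ messages from $N$ databases while hiding its index from each of them. For long messages, Sun and Jafar \cite{SJ} proved that the least download per message bit is $1+\frac1N+\dots+\frac1{N^{K-1}}$. Tandon \cite{Tandon} gave the user a cache of relative size $r$, and showed that this only multiplies the cost by $1-r$ if the databases know what is cached.

Wei, Banawan and Ulukus \cite{WBU} showed that an uncoded cache is worth more when the databases do not know it. Their main results are an outer (achievability) bound and an inner (converse) bound, restated below as Theorems~\ref{thm:outer} and~\ref{thm:inner}. Their scheme is built in rounds, each of which uses the side information produced by the previous one and then restores symmetry across databases and messages. Their converse combines an interference lemma with an induction lemma. Their gap analysis proves monotonicity in $K$ by a long binomial computation, and then estimates binomial sums as $K\to\infty$.

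The round-based scheme was later adapted to partially known caches \cite{WBU2}, and the two-lemma converse to private updating \cite{HAB}. Reference \cite{SAB} studies private updating with an unknown cache, and \cite{SLC} studies unknown caches of random linear combinations, which lie outside the uncoded model. We are not aware of an earlier simplification of the proofs in \cite{WBU}.

In this work, we prove the bounds of \cite{WBU} directly, without using any result from the PIR literature.
\begin{itemize}
\item \emph{Outer bound.} All answers are given at once by \eqref{scheme}. There are no rounds, no symmetrization and no shuffling of queries. The three binomial expressions in the bound are the sizes of three explicit sets.
\item \emph{Inner bound.} We never condition on the cache content. It enters only through its size, and one application of the chain rule, \eqref{chain}, yields all $K$ line segments.
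\item \emph{Gap.} The distance from the outer bound to its limiting curve is a positive multiple of a covariance whose sign is evident. This gives the constant $\frac16$ without comparing different values of $K$.
\end{itemize}

Several ingredients come from earlier work. Indexing sums by $\mathbb{Z}_N^K$, with $0$ marking an absent message, and cycling the desired coordinate across the databases, is the idea of the cache-free code of Tian, Sun and Chen \cite{TSC}. Variants of that code that treat queries according to Hamming weight appear in \cite{ZHTS} for leaky PIR, and in \cite{HB} for side information made of whole messages. Private permutations and the message-by-message converse are from \cite{SJ}; conditional answer entropies are used for such inductions in \cite{BU}; memory-sharing is as in \cite{Tandon}. Our sums have the same types, in the same proportions, as those of \cite{WBU}, and our blocks are longer by a factor $(N-1)^{s+1}$, which does not affect the normalized cost. The bounds, the limiting curve and the constant $\frac16$ are all due to \cite{WBU}. Our contribution is the proofs.

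\section{System Model}

We use the model of \cite{WBU}, with $K\ge2$ and $N\ge2$ (see footnote~\ref{fn} for $N=1$). Every database stores the messages $W_1,\dots,W_K$, which are independent and uniform on $\{0,1\}^L$. Independently for each message, the user caches the bits in a uniformly random set of $\lfloor rL\rfloor$ positions. We write $\mathbb{H}$ for the cached positions and $Z$ for their values. The databases see neither.

To retrieve $W_k$, the user sends a query $Q_n^{[k]}$ to database $n\in[N]=\{1,\dots,N\}$. Queries are formed from $k$, $\mathbb{H}$ and private randomness, so that
\begin{align}\label{indep}
(\mathbb{H},Q_{1:N}^{[k]}) \text{ is independent of } W_{1:K}.
\end{align}
The answer $A_n^{[k]}$ is a function of $Q_n^{[k]}$ and $W_{1:K}$. For all $n$ and $k$, privacy and reliability require
\begin{gather}
(Q_n^{[k]},A_n^{[k]},W_{1:K})\sim(Q_n^{[1]},A_n^{[1]},W_{1:K}),\label{privacy}\\
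H(W_k\mid Z,\mathbb{H},Q_{1:N}^{[k]},A_{1:N}^{[k]})=o(L).\label{reliability}
\end{gather}
The download cost is $D(r)=\sum_n H(A_n^{[k]})$, which by \eqref{privacy} does not depend on $k$. The optimal normalized cost $D^*(r)$ is the infimum of the limits of $D(r)/L$ along sequences of such schemes with $L\to\infty$.

\section{Main Results and Discussions}

We begin with the outer bound. We use the convention $\binom{K-2}{-1}=0$.

\begin{theorem}[Outer bound \cite{WBU}]\label{thm:outer}
For $s\in\{0,\dots,K-1\}$, let
\begin{align}
r_s&=\frac{\binom{K-2}{s-1}}{\binom{K-2}{s-1}+N\sum_{i=0}^{K-1-s}\binom{K-1}{s+i}(N-1)^i},\label{rs}\\
\bar D(r_s)&=\frac{N\sum_{i=0}^{K-1-s}\binom{K}{s+1+i}(N-1)^i}{\binom{K-2}{s-1}+N\sum_{i=0}^{K-1-s}\binom{K-1}{s+i}(N-1)^i}.\label{Ds}
\end{align}
Let $r_K=1$ and $\bar D(1)=0$, and extend $\bar D$ linearly to each interval $[r_s,r_{s+1}]$. Then $D^*(r)\le\bar D(r)$ for all $r\in[0,1]$.
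\end{theorem}

Theorem~\ref{thm:outer} is proved in Section~\ref{sec:ach}. Multiplying the numerators and denominators by $(N-1)^{s+1}$ gives the form that we use:
\begin{align}\label{corner}
r_s=\frac{z_s}{L_s},\qquad \bar D(r_s)=\frac{Nd_s}{L_s},\qquad L_s=z_s+Nu_s,
\end{align}
where
\begin{align}\label{counts}
d_s=\sum_{w>s}\tbinom{K}{w}(N-1)^w,\quad
u_s=\sum_{w>s}\tbinom{K-1}{w-1}(N-1)^w,\quad
z_s=\tbinom{K-2}{s-1}(N-1)^{s+1}.
\end{align}
The corners are ordered as $0=r_0<r_1<\dots<r_K$. Indeed, for $1\le s\le K-1$, the ratio $\frac{u_s}{z_s}=\frac{K-1}{s}\sum_{i=0}^{K-1-s}\prod_{j=1}^{i}\frac{(N-1)(K-s-j)}{s+j}$ is strictly decreasing in $s$.

\begin{corollary}[Unawareness gain \cite{WBU}]
For $0<r<1$, $\bar D(r)$ is strictly less than $(1-r)\sum_{j=0}^{K-1}N^{-j}$, the optimal cost for a known cache \cite{Tandon}.
\end{corollary}

\begin{Proof}
For $s\le K-1$ we have $\bar D(r_s)/(1-r_s)=d_s/u_s$, and $d_0/u_0=\sum_{j=0}^{K-1}N^{-j}$. The ratio $u_s/d_s$ is a weighted mean of $w/K$ over $w>s$, so it strictly increases with $s$. This proves the claim at $r_1,\dots,r_{K-1}$, and linearity gives the rest.
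\end{Proof}

\medskip
To state the inner bound, define the lines
\begin{align}\label{lines}
\ell_0(r)=0,\qquad \ell_m(r)=1-mr+\frac{\ell_{m-1}(r)}{N}=\sum_{j=0}^{m-1}\frac{1-(m-j)r}{N^j},\quad m\ge1.
\end{align}

\begin{theorem}[Inner bound \cite{WBU}]\label{thm:inner}
For all $r\in[0,1]$,
\begin{align}
D^*(r)\ge\tilde D(r)=\max_{2\le i\le K+1}\left\{(1-r)\sum_{j=0}^{K+1-i}\frac1{N^j}-r\sum_{j=0}^{K-i}\frac{K+1-i-j}{N^j}\right\}=\max_{1\le m\le K}\ell_m(r).
\end{align}
\end{theorem}

The two maxima agree term by term, with $m=K+2-i$. Theorem~\ref{thm:inner} is proved in Section~\ref{sec:conv}. Subtracting consecutive lines in \eqref{lines} gives
\begin{align}\label{cross}
\ell_m(r)-\ell_{m-1}(r)=\frac{1-r/\rho_m}{N^{m-1}},\qquad \rho_m=\frac{1}{1+N+\dots+N^{m-1}}.
\end{align}
Thus $\ell_m$ and $\ell_{m-1}$ cross at $\rho_m$, and the recursion in \eqref{lines} gives $\ell_m(\rho_m)=\frac{N}{N-1}(1-m\rho_m)$.

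\begin{corollary}[Exact tradeoff for low and high caching ratios \cite{WBU}]\label{cor:match}
We have $r_1=\rho_K$, $r_{K-2}=\frac{K-2}{(N+1)K+N^2-2N-2}$, $r_{K-1}=\frac1{N+1}$, and
\begin{align}
D^*(r)=\bar D(r)=\tilde D(r)=
\begin{cases}
\ell_K(r), & 0\le r\le r_1,\\
\ell_2(r)=(1-r)\left(1+\frac1N\right)-r, & r_{K-2}\le r\le r_{K-1},\\
\ell_1(r)=1-r, & r_{K-1}\le r\le 1.
\end{cases}
\end{align}
In particular, $D^*(r)$ is determined for every $r$ when $K=3$.
\end{corollary}

\begin{Proof}
It suffices to check that the endpoints of these three segments of $\bar D$ lie on the stated lines. We have seen that $\bar D(0)=\ell_K(0)$. For $s=1$, the binomial theorem gives $d_1=N^K-1-K(N-1)$, $z_1=(N-1)^2$ and $L_1=(N-1)(N^K-1)$. Hence $r_1=\rho_K$ and $\bar D(r_1)=\frac{N}{N-1}(1-K\rho_K)=\ell_K(r_1)$.

By \eqref{corner}, corner $s$ lies on $\ell_1$ if $d_s=u_s$, and on $\ell_2$ if $N(d_s-u_s)=u_s-z_s$. The triple $(d_s,u_s,z_s)$ is proportional to $(K+N-1,\,K+N-2,\,K-2)$ for $s=K-2$, and to $(1,1,1)$ for $s=K-1$. So both corners lie on $\ell_2$, the second also lies on $\ell_1$, and $r_{K-2}$, $r_{K-1}$ are as stated. Finally, $\bar D(1)=\ell_1(1)$.
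\end{Proof}

\section{Achievability Proof}\label{sec:ach}

\subsection{Motivating Example: $K=3$ Messages, $N=2$ Databases}

Let $s=1$. The messages have bits $a_i$, $b_i$, $c_i$ for $i\in[7]$. The user has cached $a_1,b_1,c_1$ and wants the first message. Table~\ref{tab} shows the queries of \cite{WBU} for this case. We have labeled each row by the vector $q$ that records which messages occur in it.

\begin{table}[h]
\centering
\caption{Queries for $K=3$, $N=2$, $r_1=\frac17$, with cost $\frac87$.}\label{tab}
\medskip
\begin{tabular}{|c|c|c|}
\hline
$q$ & DB1 & DB2\\ \hline
$110$ & $a_2+b_1$ & $a_4+b_1$\\
$101$ & $a_3+c_1$ & $a_5+c_1$\\ \hline
$011$ & $b_2+c_2$ & $b_3+c_3$\\
$111$ & $a_6+b_3+c_3$ & $a_7+b_2+c_2$\\ \hline
\end{tabular}
\end{table}

The labels are exactly the vectors of weight greater than $1$. Flipping the first coordinate exchanges $011$ and $111$, and the two databases exchange the interference in these rows. Flipping it in $110$ or $101$ would leave the table, and in these rows the interference is cached. The general scheme is the same, with the flip replaced by a cyclic shift.

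\subsection{Achievable Scheme for the Corner Points}\label{sec:corner}

The user privately puts the cached positions of each message in random order, followed by the uncached positions in random order. This produces $K$ independent uniform permutations. Whenever we choose bits below, we do so by a fixed rule in terms of these orders.

Fix $s\in\{0,\dots,K-1\}$ and the desired index $\theta$. The scheme acts on a block of $z_s$ cached and $Nu_s$ uncached bits of each message. Let $|q|$ be the number of nonzero coordinates of $q\in\mathbb{Z}_N^K$, and define
\begin{align}
B=\{q\in\mathbb{Z}_N^K:|q|>s\},\qquad B_k=\{q\in B:q_k\ne0\},\qquad E=\{q\in B_\theta:|q|=s+1\}.
\end{align}
Counting by weight gives
\begin{align}\label{sizes}
|B|=d_s,\qquad |B_k|=u_s\ \text{ for all }k,\qquad |E\cap B_k|=z_s\ \text{ for }k\ne\theta.
\end{align}
The set $B\setminus E$ consists of all vectors with more than $s$ nonzero coordinates other than the $\theta$th, so it is closed under changing $q_\theta$. We may therefore define a permutation $\sigma$ of $B$ which \emph{fixes each $q\in E$ and adds $1$ to $q_\theta$ for each $q\notin E$}. It maps $B_k$ onto itself for every $k\ne\theta$.

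Name the $Nu_s$ uncached bits of $W_\theta$ as $a_n(q)$, for $n\in[N]$ and $q\in B_\theta$, and put $a_n(q)=0$ if $q_\theta=0$. For each $k\ne\theta$, choose distinct bits $x_k(q)$, $q\in B_k$, of $W_k$, taking cached bits for $q\in E$ and uncached bits otherwise. There are enough of both kinds by \eqref{sizes}. Let $X(q)=\sum_{k\ne\theta:\,q_k\ne0}x_k(q)$, where bits are added modulo $2$. Database $n$ is asked, in lexicographic order of $q$, for the sums
\begin{align}\label{scheme}
\boxed{\,A_n(q)=a_n(q)+X(\sigma^n q),\qquad q\in B.\,}
\end{align}

\paragraph{Decodability:} If $q\in E$, then $X(q)$ is a sum of cached bits. If $q\in B\setminus E$, take $n\in[N]$ with $n\equiv q_\theta \pmod N$. Then $\sigma^{-n}q$ has $\theta$th coordinate $0$, so $A_n(\sigma^{-n}q)=X(q)$. The user thus knows every $X(q)$, and obtains every $a_n(q)$ from \eqref{scheme}.

\paragraph{Privacy:} The query to each database has two properties.
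\begin{enumerate}
\item[(i)] The set of messages occurring in each sum does not depend on $\theta$. Indeed, $A_n(q)$ contains one bit of $W_k$ if $q_k\neq0$, and none otherwise.
\item[(ii)] No bit occurs twice, because $\sigma^n$ is a permutation.
\end{enumerate}
By (ii), the positions requested from each message form a uniformly random tuple of distinct positions, independently across messages. By (i), the arrangement of these tuples into sums does not depend on $\theta$. Hence the distribution of the query does not depend on $\theta$. Since the query is independent of the messages, \eqref{privacy} follows.

\paragraph{Normalized Download Cost:} The user downloads $N|B|=Nd_s$ bits for a block of $L_s$ bits, of which $z_s$ are cached. This is the point \eqref{corner}.\footnote{\label{fn}Theorems~\ref{thm:outer} and~\ref{thm:inner} also hold for $N=1$, with $0^0=1$. The converse is unchanged. In the scheme, let $B$ be the set of binary vectors of weight exactly $s+1$, so that $E=B_\theta$, and let $\sigma$ be the identity. Only the cached sums $X(q)$, $q\in E$, are needed for decoding. The sizes in \eqref{sizes} become $\binom K{s+1}$, $\binom{K-1}{s}$ and $\binom{K-2}{s-1}$, as \eqref{rs} and \eqref{Ds} require.}

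\subsection{Achievable Scheme for Non-Corner Points}

For $s=K$, a block is one cached bit with no download, and $L_K=1$. Let $r=\alpha r_s+(1-\alpha)r_{s+1}$ with $\alpha\in[0,1]$. On disjoint bits, run $\lfloor\alpha L/L_s\rfloor$ blocks with parameter $s$ and $\lfloor(1-\alpha)L/L_{s+1}\rfloor$ blocks with parameter $s+1$. These take at most $rL$ cached and $(1-r)L$ uncached bits of each message, and leave fewer than $L_s+L_{s+1}$ bits over. Download the leftover bits of all $K$ messages from database $1$. Properties (i) and (ii) still hold for the whole query, and the download is $L\bar D(r)+O(1)$. This proves Theorem~\ref{thm:outer}.

\section{Converse Proof}\label{sec:conv}

For $0\le j\le K$, consider the total entropy of the answers when only the first $j$ messages are unknown:
\begin{align}
h_j=\sum_{n=1}^N H\big(A_n^{[k]}\mid Q_n^{[k]},W_{j+1:K}\big)=\sum_{n=1}^N H\big(A_n^{[k]}\mid \mathbb{H},Q_{1:N}^{[k]},W_{j+1:K}\big).
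\end{align}
The two sums agree by \eqref{indep}, since $A_n^{[k]}$ is a function of $Q_n^{[k]}$ and the messages. By \eqref{privacy}, the first sum does not depend on $k$. Clearly $0\le h_j\le D(r)$.

\begin{lemma}[One-step bound]\label{lem:step}
For $1\le j\le K$, we have $h_j\ge(1-jr)L+\frac1Nh_{j-1}-o(L)$.
\end{lemma}

\begin{Proof}
Take $k=j$, and write $A=A_{1:N}^{[j]}$ and $Y=(\mathbb{H},Q_{1:N}^{[j]},W_{j+1:K})$. Then
\begin{align}\label{chain}
h_j\ge H(A\mid Y)=H(W_j\mid Y)-H(W_j\mid A,Y)+H(A\mid W_j,Y).
\end{align}
The first term on the right is $L$. The second is at most $H(Z\mid Y)+o(L)$ by \eqref{reliability}, and $H(Z\mid Y)\le jrL$ because $Y$ determines the cached bits of $W_{j+1:K}$. The third is at least $H(A_n^{[j]}\mid W_j,Y)$ for every $n$, hence at least the average of these entropies, which is $h_{j-1}/N$.
\end{Proof}

\medskip
This is the recursion \eqref{lines}. Hence $D(r)\ge h_m\ge L\,\ell_m(r)-o(L)$ for $1\le m\le K$, which proves Theorem~\ref{thm:inner}.

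\section{Gap Analysis}

By Corollary~\ref{cor:match}, the bounds can differ only for $\rho_K<r<\rho_2=\frac1{N+1}$. We compare both of them with the limiting curve found in \cite{WBU},
\begin{align}
F(r)=\frac{N(1-r)^2}{N-1+r}.
\end{align}
This function is convex, since it is the sum of $N^3/(N-1+r)$ and an affine function.

\begin{lemma}[Limiting curve]\label{lem:F}
For $0\le r\le\frac1{N+1}$, we have $F(r)-\frac2{K-1}\le\bar D(r)\le F(r)$.
\end{lemma}

\begin{Proof}
Write $r=\alpha r_s+(1-\alpha)r_{s+1}$ with $s\le K-2$, and put $D=\bar D(r)$ and $\theta=1$. We pick at random one of the sums that a database returns. Precisely, consider the pairs $(t,q)$ with $t\in\{s,s+1\}$, $q\in\mathbb{Z}_N^K$ and $|q|>t$. Give a pair mass $\alpha/L_s$ if $t=s$, and $(1-\alpha)/L_{s+1}$ if $t=s+1$. The total mass is $D/N$, and we normalize it to $1$.

Let $I_k$ be the indicator of $q_k\ne0$; these variables are exchangeable. Let $V=I_2+\dots+I_K$, so that $V\ge t$. Let $J$ be the indicator of $V=t$, that is, of $q$ lying in the set $E$ for parameter $t$. By \eqref{corner} and \eqref{sizes},
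\begin{align}
\E I_k=\frac{1-r}{D},\qquad \E[JI_2]=\frac{Nr}{D}.
\end{align}
Given $(t,q_{2:K})$, the coordinate $q_1$ is nonzero if $J=1$, and uniform on $\mathbb{Z}_N$ if $J=0$. Hence $J=N\,\E[I_1\mid t,q_{2:K}]-(N-1)$, and
\begin{align}\label{cov}
N\Cov(I_1,I_2)=\Cov(J,I_2)=\frac{Nr}{D}-\frac{1-r}{D}\left(\frac{N(1-r)}{D}-N+1\right)=\frac{N-1+r}{D^2}\big(D-F(r)\big).
\end{align}
Now $V\le s+1$ when $J=1$, and $V\ge s+1$ when $J=0$. Therefore
\begin{align}
(K-1)\Cov(J,I_2)=\Cov(J,V)=\E\big[(J-\E J)(V-s-1)\big]\le0,
\end{align}
and \eqref{cov} gives $D\le F(r)$.

For the other inequality, $0\le\operatorname{Var}(\sum_kI_k)\le\frac K4+K(K-1)\Cov(I_1,I_2)$. So \eqref{cov} gives $F(r)-D\le\frac{N}{N-1}\cdot\frac{D^2}{4(K-1)}\le\frac2{K-1}$, where we used $D\le F(r)\le\frac N{N-1}\le2$.
\end{Proof}

\begin{lemma}[Worst-case gap \cite{WBU}]
The supremum of $\bar D(r)-\tilde D(r)$ over all $N\ge2$, $K\ge2$ and $r\in[0,1]$ is $\frac16$.
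\end{lemma}

\begin{Proof}
For $m\ge2$, we have $N-1+\rho_m=N^m\rho_m$ and $1-\rho_m=(N+\dots+N^{m-1})\rho_m$. Hence $F(\rho_m)=(1-\rho_m)\sum_{j=0}^{m-2}N^{-j}$, and by \eqref{lines},
\begin{align}
\delta_m:=F(\rho_m)-\ell_{m-1}(\rho_m)=\rho_m\sum_{j=0}^{m-2}\frac{m-2-j}{N^j}.
\end{align}
This is largest when $N=2$. In that case $\delta_2,\dots,\delta_5$ equal $0,\frac17,\frac16,\frac{17}{124}$, and $\delta_m\le\frac{2(m-2)}{2^m-1}\le\frac8{63}$ for $m\ge6$. Thus $\delta_m\le\frac16$ always.

On $[\rho_{m+1},\rho_m]$ with $2\le m\le K-1$, Lemma~\ref{lem:F} bounds the gap by the convex function $F-\ell_m$. By \eqref{cross}, its values at the endpoints are $\delta_{m+1}$ and $\delta_m$. These intervals cover the range in which the bounds can differ, so the gap is at most $\frac16$.

Finally, let $N=2$ and $r=\rho_4=\frac1{15}$. By \eqref{cross}, $\tilde D(r)=\ell_3(r)$ for all $K\ge3$. By Lemma~\ref{lem:F}, the gap tends to $\delta_4=\frac16$ as $K\to\infty$.
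\end{Proof}

\section{Conclusion}

We gave short proofs of the outer and inner bounds of \cite{WBU}, of the ranges in which they coincide, and of the worst-case gap $\frac16$. The outer bound comes from a cyclic shift on the high-weight vectors of $\mathbb{Z}_N^K$, with the cache covering the fixed points. The inner bound comes from one entropy recursion, in which the cache costs $jrL$ at step $j$. The gap comes from a negative correlation between the messages in a random downloaded sum. We have not narrowed the gap: for $K\ge4$, these bounds do not determine $D^*(r)$ on $r_1<r<r_{K-2}$.

\end{document}
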